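\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=24mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\caG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\IRW}{\text{\normalfont IRW}}
\newcommand{\SIP}{\text{\normalfont SIP}}
\newcommand{\SEP}{\text{\normalfont SEP}}
\newcommand{\LOC}{\text{\normalfont[LOC]}}
\newcommand{\IRR}{\text{\normalfont[IRR]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Factorized self-duality, reversibility and consistency of conservative particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
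\maketitle

\begin{abstract}
We characterize the irreducible conservative particle systems, on a finite or countable set of sites, that have a self-duality function which factorizes over sites. Apart from locality, nothing is assumed about the rates. Many particles may jump at once, and no symmetry, homogeneity or stationary product measure is required. A non-trivial factorized self-duality with the usual normalization exists if and only if the system is consistent and reversible with respect to a product of Poisson, binomial or negative binomial weights. We find all such self-duality functions. On a finite set of sites we also drop the normalization and classify all factorized dualities between two possibly different systems.

As a consequence, if particles jump one at a time, then independent random walkers and the symmetric inclusion and exclusion processes are the only examples, even when the rates may depend on other sites. For pair interactions with multiple jumps we give an explicit representation of the rates.
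\end{abstract}

\section{Introduction}

A particle system is self-dual when the expectations of a family of observables can be computed by running the same dynamics from a second configuration, usually one with few particles. The most useful self-duality functions are products over sites. Such functions are known for independent random walkers ($\IRW$), for the symmetric inclusion and exclusion processes ($\SIP$ and $\SEP$), and for several models in which many particles jump together. They are obtained by applying symmetries of the generator to the diagonal function given by a reversible measure \cite{gkrv,cfggr}. Redig and Sau \cite{rs} posed the converse problem: decide which systems have a factorized self-duality, and list the functions.

They solved it for a symmetric single-edge generator under which one particle at a time jumps from $x$ to $y$ at rate $u(\eta_x)v(\eta_y)$, with the same single-site duality function at both sites. Within this class only $\IRW$, $\SIP$ and $\SEP$ occur \cite[Theorem 2.1]{rs}, and the functions are the classical ones of \cite{gkrv} and the orthogonal polynomials of \cite{fg}. The form of the rates is used twice: it turns the duality relation into a difference equation, and it provides reversible product measures.

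Later work covers more general dynamics, but takes the measure as an input. Carinci, Giardin\`a and Redig \cite{cgr} call a system \emph{consistent} if its evolution commutes with the removal of a random particle. They prove that a reversible system is consistent if and only if one specific function, built from the reversible measure, is a self-duality function. They also find the consistent single-edge generators with one-particle jumps. Floreani, Jansen, Redig and Wagner \cite{fjrw} derive orthogonal self-dualities from consistency and reversibility. Franceschini, Gon\c calves, Hayashi and Sasada \cite{fghs} consider symmetric nearest-neighbour systems, with discrete or continuous variables, that have homogeneous product invariant measures and preserve polynomials of degree at most two. They show that the marginals belong to Morris' six families.

In this paper we solve the problem for all local, irreducible, conservative particle systems. A non-trivial factorized self-duality, normalized as in \cite{rs}, \emph{implies} that the system is reversible, that the reversible weight is a product, that its marginals are Poisson, binomial or negative binomial, and that the system is consistent. The single-site functions may depend on the site, and duality is required only for the full generator, not edge by edge. Thus the known sufficient conditions are also necessary. On finite sets of sites no normalization is needed. Counterexamples show that the normalization cannot be dropped on infinite sets, and that irreducibility cannot be weakened to uniqueness of the stationary distributions.

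The orthogonal self-duality functions are known to be products of triangular symmetries and a diagonal function \cite{cfggr}. Our starting point is that every factorized duality function of rank greater than one has this structure. We apply Gaussian elimination to the single-site functions and show that each of the three resulting factors is compatible with the dynamics. It then remains to classify the symmetries that are sums of single-site operators.

Consistency and reversibility are linear conditions on the rates, and we solve them in two cases. For one-particle jumps, with arbitrary local dependence on the configuration, they leave only $\IRW$, $\SIP$ and $\SEP$ with conductances. For pair interactions with multiple jumps they give an explicit representation of the generator. This is a complete list, except for negative binomial marginals with a shape parameter below one, where positivity of the rates remains as a condition.

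The paper is organized as follows. Section \ref{sec:setting} contains the definitions and the main result, Theorem \ref{thm:main}. The triangular decomposition is proved in Section \ref{sec:gauss}. In Section \ref{sec:sym} we classify the duality functions, first for finite and then for arbitrary sets of sites. In Section \ref{sec:rates} we determine the rates.

\section{Setting}\label{sec:setting}

\subsection{Conservative particle systems}

Let $V$ be a finite or countable set with at least two sites, and let $\N=\{0,1,\ldots\}$. Site $x$ has capacity $N_x\in\{1,2,\ldots\}\cup\{\infty\}$ and state space $E_x=\{n\in\N: n\le N_x\}$. Let $\Omega$ be the set of $\eta\in\prod_xE_x$ with $|\eta|=\sum_x\eta_x<\infty$, and let $\Omega_n=\{\eta\in\Omega:|\eta|=n\}$. The configuration with one particle, at $x$, is denoted by $\delta_x$. We call $n\delta_x$ a \emph{pile}.

Operators are identified with matrices, $Mf(\eta)=\sum_\zeta M(\eta,\zeta)f(\zeta)$. We write $M_{kn}$ for the block whose rows have $k$ particles and whose columns have $n$ particles, and $M_n=M_{nn}$. Throughout, a \emph{system} is a generator $L$ on $\Omega$ with the following two properties.
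\begin{enumerate}
\item[\LOC] \emph{Locality and conservation.} $L=\sum_{B\in\mathcal B}L_B$, where $\mathcal B$ is a family of finite subsets of $V$ and each site lies in finitely many of them. Each $L_B$ is a Markov generator on $\prod_{x\in B}E_x$ that conserves the number of particles, and it acts on the variables in $B$.
\item[\IRR] \emph{Irreducibility.} $L_n$ is irreducible on every non-empty $\Omega_n$.
\end{enumerate}
For finite $V$ we may take $\mathcal B=\{V\}$, so that \LOC\ only says that particles are conserved. In general it implies that every row and column of $L$ has finitely many non-zero entries.

A function $h$ on $\Omega_n$ is \emph{harmonic} if $L_nh=0$. Functions on $V$ are regarded as functions on $\Omega_1$. We will often use the following facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] A harmonic function on $\Omega_n$ that attains its maximum or its minimum is constant.
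\item[(ii)] If $f_x(0)=0$ for all $x$ and $\sum_xf_x(\eta_x)$ depends only on $|\eta|$, then $f_x(n)=cn$ for a constant $c$ independent of $x$.
\item[(iii)] If $f_x(0)=1$ for all $x$ and $\prod_xf_x(\eta_x)$ depends only on $|\eta|$, then $f_x(n)=c^n$ for a constant $c$ independent of $x$ (with $0^0=1$).
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is the maximum principle. For (ii) and (iii), compare $n\delta_x$ with $(n-1)\delta_x+\delta_y$, where $y\ne x$, and use induction on $n$.
\end{proof}

\subsection{Duality and factorization over sites}

Let $\hat L$ and $L$ be systems on the same set $V$, with configuration spaces $\hat\Omega$ and $\Omega$. A function $D:\hat\Omega\times\Omega\to\R$ is a \emph{duality function} if
\begin{equation}\label{dual}
\hat LD=DL^T ,
\end{equation}
that is, if $\hat L$ acting on the left variable and $L$ acting on the right variable give the same result. If $\hat L=L$, it is a \emph{self-duality function}. For finite $V$ the sets $\Omega_n$ are finite, and \eqref{dual} is equivalent to $\hat{\mathbb E}_\xi D(\xi(t),\eta)=\mathbb E_\eta D(\xi,\eta(t))$ for all $t$.

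The function $D$ is \emph{factorized} if
\[
D(\xi,\eta)=\prod_{x\in V}d_x(\xi_x,\eta_x),
\]
where for infinite $V$ we require $d_x(0,0)=1$. We then write $D=\otimes_xd_x$, and use the same notation for other matrices. As in \cite{rs}, we call $D$ \emph{normalized} if
\begin{equation}\label{norm}
d_x(0,\cdot)\equiv1\qquad\text{for all }x .
\end{equation}
This condition makes $D(\xi,\cdot)$ a local function, so that $D$ and \eqref{dual} extend to configurations $\eta$ with infinitely many particles. A normalized $D$ is \emph{non-trivial} if it depends on $\eta$.

\subsection{Reversibility, consistency and basic examples}

A \emph{product weight} is a function $w(\eta)=\prod_xw_x(\eta_x)$ with $w_x>0$ and $w_x(0)=1$. The adjoint of a matrix with respect to $w$ is
\[
M^*(\eta,\zeta)=w(\zeta)M(\zeta,\eta)/w(\eta),
\]
and $L$ is \emph{reversible} if $L=L^*$. By \IRR\ and Lemma \ref{lem:basic}(iii), a reversible product weight is unique up to a factor $\lambda^{|\eta|}$.

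We call $w$ \emph{standard}, with parameters $\sigma\in\{-1,0,1\}$ and $\alpha_x>0$, if
\begin{equation}\label{weight}
w_x(n)=\frac1{n!}\prod_{i=0}^{n-1}(\alpha_x+\sigma i),\qquad
N_x=\begin{cases}\infty&\text{if }\sigma\in\{0,1\},\\ \alpha_x&\text{if }\sigma=-1.\end{cases}
\end{equation}
The distributions proportional to $\lambda^nw_x(n)$ are Poisson for $\sigma=0$, negative binomial for $\sigma=1$ and binomial for $\sigma=-1$.

Let $A_xf(\eta)=\eta_xf(\eta-\delta_x)$, and put
\[
A=\sum_xA_x,\qquad A[a]=\sum_xa_xA_x\quad\text{for }a:V\to\R .
\]
Following \cite{cgr}, a matrix $M$ is \emph{consistent} if $[M,A]=0$.

The basic examples are the systems in which $\eta$ jumps to $\eta-\delta_x+\delta_y$ at rate
\begin{equation}\label{basic}
p(x,y)\,\eta_x(\alpha_y+\sigma\eta_y),\qquad p(x,y)=p(y,x)\ge0,
\end{equation}
with $N_x$ as in \eqref{weight}. These are the inhomogeneous $\IRW$ ($\sigma=0$), $\SIP$ ($\sigma=1$) and $\SEP$ ($\sigma=-1$). They satisfy detailed balance with respect to \eqref{weight}, and they are consistent \cite{gkrv,cgr}.

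\subsection{Particle systems with factorized self-duality}

Our main result is the following. It is proved in Section \ref{sec:infinite}.

\begin{theorem}\label{thm:main}
For a system $L$ the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ has a non-trivial normalized factorized self-duality function.
\item[(b)] $L$ is consistent, and reversible with respect to a standard weight $w$.
\end{enumerate}
In this case the functions in (a) are exactly those given by
\begin{equation}\label{alld}
d_x(k,n)=\sum_{j=0}^{\min(k,n)}\binom kj\binom nj\frac{a_x^{\,k-j}\,b^{\,j}}{w_x(j)},
\end{equation}
where $b\ne0$ is a constant and $a:V\to\R$ satisfies $[L,A[a]]=0$. Every constant $a$ is allowed. Every allowed $a$ is harmonic, and it is constant if $\sigma\neq0$ or $V$ is finite.
\end{theorem}

For $a=0$, formula \eqref{alld} gives the classical self-duality functions. For $a_x\ne0$ it equals
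\[
a_x^k\,{}_2F_0\Big(-k,-n;\,;\frac{b}{a_x\alpha_x}\Big)\quad(\sigma=0),\qquad
a_x^k\,{}_2F_1\Big(-k,-n;\sigma\alpha_x;\frac{\sigma b}{a_x}\Big)\quad(\sigma=\pm1).
\]
These are the Charlier, Meixner and Krawtchouk functions of \cite{fg,rs}.

\begin{remark}\label{rem:irw}
Non-constant $a$ do occur. With $T_yf(\eta)=f(\eta+\delta_y)$, the generator of $\IRW$ is $L=\sum_{x,y}p(x,y)\alpha_yA_x(T_y-T_x)$. Since $[T_y,A_z]=\one\{y=z\}$, we get $[L,A[a]]=A[L_1a]$. So for $\IRW$ every harmonic function $a$ is allowed.
\end{remark}

\section{Triangular decomposition of duality functions}\label{sec:gauss}

Call a matrix \emph{sparse} if each row and each column has at most one non-zero entry. Irreducibility strongly restricts sparse dualities.

\begin{lemma}\label{lem:sparse}
Let $M\neq0$ be a sparse matrix on $\hat\Omega_k\times\Omega_n$ with $\hat L_kM=ML_n^T$. Then each row and each column of $M$ has exactly one non-zero entry, and all these entries have the same sign.
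\end{lemma}
\begin{proof}
Suppose that $M(\xi,\eta)\ne0$ and that $\hat L(\xi',\xi)>0$ for some $\xi'\ne\xi$. The $(\xi',\eta)$ entry of the identity reads
\[
\hat L(\xi',\xi)M(\xi,\eta)=\sum_{\eta'}M(\xi',\eta')L(\eta,\eta').
\]
Hence row $\xi'$ has a non-zero entry $M(\xi',\eta')$. By sparseness this entry is unique and $\eta'\ne\eta$. So $L(\eta,\eta')>0$, and $M(\xi',\eta')$ has the sign of $M(\xi,\eta)$. By \IRR\ this argument reaches every row. For the columns, transpose the identity.
\end{proof}

By \emph{unitriangular} we mean lower triangular with ones on the diagonal. If the matrices $s_x$ are unitriangular and $S=\otimes_xs_x$, then $S(\eta,\zeta)=0$ unless $\zeta\le\eta$ coordinatewise. Thus $S$ has finitely many non-zero entries in each row, it is block lower triangular with $S_n=I$, and $S^{-1}=\otimes_xs_x^{-1}$. All matrix products in this section therefore involve finite sums only.

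\begin{theorem}\label{thm:gauss}
Let $D=\otimes_xd_x$ be a duality function for two systems $\hat L$ and $L$, with $d_x(0,0)=1$ for all $x$. Then one of the following holds.
\begin{enumerate}
\item[(1)] $d_x(k,n)=d_x(k,0)\,d_x(0,n)$ for all $x,k,n$.
\item[(2)] $\hat\Omega=\Omega$, and there are $b\in\{-1,1\}$, a product weight $w$ and unitriangular matrices $\hat s_x,s_x$ such that
\begin{equation}\label{ldu}
d_x(k,n)=\sum_j\hat s_x(k,j)\,\frac{b^{\,j}}{w_x(j)}\,s_x(n,j).
\end{equation}
Moreover, with $\hat S=\otimes_x\hat s_x$ and $S=\otimes_xs_x$,
\begin{equation}\label{three}
\hat L=L^*,\qquad[\hat L,\hat S]=0,\qquad[L,S]=0 .
\end{equation}
\end{enumerate}
Conversely, if \eqref{three} holds, then \eqref{ldu} defines a duality function for every real $b$.
\end{theorem}

\begin{proof}
\emph{Step 1: changing the duality function.} Suppose that $d_x=\hat s_xg_xs_x^T$ with $\hat s_x,s_x$ unitriangular. Then $g_x(0,0)=1$ and $D=\hat SGS^T$, where $G=\otimes_xg_x$. Relation \eqref{dual} becomes
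\begin{equation}\label{KG}
\hat KG=GK^T,\qquad\text{where }\hat K=\hat S^{-1}\hat L\hat S,\quad K=S^{-1}LS .
\end{equation}
The matrices $\hat K$ and $K$ are block lower triangular, with diagonal blocks $\hat L_k$ and $L_n$. The $(k,n)$ block of \eqref{KG} therefore gives
\begin{equation}\label{corner}
\hat L_kG_{kn}=G_{kn}L_n^T\qquad\text{if }G_{k'n}=0\text{ for all }k'<k\text{ and }G_{kn'}=0\text{ for all }n'<n .
\end{equation}

We say that the factorization is at \emph{stage} $m\ge1$ if the following hold for every $x$:
\begin{itemize}
\item $\hat E_x$ and $E_x$ have the same elements below $m$;
\item $g_x(k,k)\ne0$ for each such element $k$;
\item $g_x(k,n)=0$ whenever $k\ne n$ and $\min(k,n)<m$.
\end{itemize}
Row and column elimination with the pivot $d_x(0,0)=1$ gives stage $1$, with
\[
g_x(k,n)=d_x(k,n)-d_x(k,0)d_x(0,n),\qquad k,n\ge1 .
\]

At stage $m$, suppose that $G(\xi,\eta)\ne0$. Then at each site either $\xi_x=\eta_x$ or both are at least $m$. If also $|\xi|,|\eta|\le m$, this forces $\xi=\eta$. Hence $G_{mm}$ is sparse, and by \eqref{corner} Lemma \ref{lem:sparse} applies to it unless it vanishes.

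\emph{Step 2: the case $G_{11}=0$ at stage $1$.} We claim that (1) holds. If not, choose $k,n\ge1$ with $k+n$ minimal such that $g_x(k,n)\ne0$ for some $x$. Then $(k,n)\ne(1,1)$.

If $G(\xi,\eta)\ne0$, then at each site either $\xi_y=\eta_y=0$ or $\xi_y+\eta_y\ge k+n$. So the condition in \eqref{corner} holds, and $G_{kn}$ is a non-zero matrix supported on the pairs $(k\delta_y,n\delta_y)$, $y\in V$. By Lemma \ref{lem:sparse}, both $\hat\Omega_k$ and $\Omega_n$ consist of piles. This is false. Indeed, if $k\ge2$ then $(k-1)\delta_x+\delta_y\in\hat\Omega_k$ for $y\ne x$, and the case $n\ge2$ is similar.

\emph{Step 3: the case $G_{11}\ne0$ at stage $1$.} We show that one can pass from any stage $m$ to stage $m+1$. Sites with $m\notin\hat E_x\cup E_x$ need no change, so let $m\in\hat E_x\cup E_x$.

We have $G_{mm}\ne0$. For $m=1$ this is the assumption. For $m\ge2$ and $y\neq x$, the diagonal entry at $(m-1)\delta_x+\delta_y$ is $g_x(m-1,m-1)g_y(1,1)\ne0$. By Lemma \ref{lem:sparse}, every row and column of $G_{mm}$ has a non-zero entry, which lies on the diagonal by Step 1. Applied to $m\delta_x$, this gives $m\in\hat E_x\cap E_x$ and $g_x(m,m)\ne0$. Elimination with this pivot leads to stage $m+1$.

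This elimination changes only the rows of $\hat s_x$ and $s_x$ with index larger than $m$, and only the entries $g_x(k,n)$ with $k,n\ge m$. So every entry is eventually constant. In the limit we obtain $\hat\Omega=\Omega$ and a factorization in which all $g_x$ are diagonal and invertible.

\emph{Step 4: the three identities.} Now $G$ is diagonal and invertible. In \eqref{KG} the left side is block lower triangular and the right side is block upper triangular. Both are therefore block diagonal, which means that $\hat K=\hat L$ and $K=L$. These are the two commutation relations.

By Lemma \ref{lem:sparse}, the diagonal of $G$ has constant sign on each $\Omega_n$. By Lemma \ref{lem:basic}(iii) this sign is $b^n$, with $b=\pm1$. So $g_x(n,n)=b^n/w_x(n)$ for a product weight $w$, and $\hat LG=GL^T$ says that $\hat L=L^*$.

Conversely, let $G$ be diagonal with entries $b^{|\eta|}/w(\eta)$. Then \eqref{three} gives
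\[
\hat L\hat SGS^T=\hat S\hat LGS^T=\hat SGL^TS^T=\hat SGS^TL^T .\qedhere
\]
\end{proof}

\section{From symmetries to duality functions}\label{sec:sym}

Theorem \ref{thm:gauss} reduces the problem to that of finding the triangular product matrices that commute with $L$. We first turn these products into sums.

\subsection{Additive symmetries}

A family $X=(X_x)_{x\in V}$ of matrices on the sets $E_x$ has \emph{degree} $j\in\Z$ if $X_x(n,k)=0$ unless $k=n-j$. We abbreviate $X_x(n)=X_x(n,n-j)$, and set this to zero if $n$ or $n-j$ is not in $E_x$. Letting $X_x$ act on the variable $\eta_x$, we also write $X$ for the matrix $\sum_x(X_x-X_x(0,0)I)$ on $\Omega$. Each of its entries is a finite sum.

Let $\g_j$ be the space of families of degree $j$ with $[L,X]=0$. For $j\ge1$ and $X\in\g_j$ we have $LX\one=XL\one=0$. That is,
\begin{equation}\label{Xone}
X\one(\eta)=\sum_xX_x(\eta_x)\quad\text{is harmonic on every }\Omega_n .
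\end{equation}

\begin{lemma}\label{lem:log}
Let the matrices $s_x$ be unitriangular, and suppose that $S=\otimes_xs_x$ commutes with $L$. Then $X_x(n)=s_x(n,n-1)$ defines an element $X\in\g_1$. If $\g_j=0$ for all $j\ge2$, then $s_x=e^{X_x}$ for all $x$.
\end{lemma}
\begin{proof}
The series $\log S=\sum_{i\ge1}(-1)^{i+1}(S-I)^i/i$ terminates in each row, so $\log S$ commutes with $L$. On each finite set $\{\zeta:\zeta\le\eta\}$, the matrix $S$ is a finite tensor product of unipotent matrices. Hence $\log S=\sum_x\log s_x$.

Since $L$ is block diagonal, it commutes separately with the part of $\log S$ formed by the blocks $(n,n-j)$, for each $j\ge1$. So the degree $j$ part of $(\log s_x)_{x}$ belongs to $\g_j$. The degree one part is $X$.
\end{proof}

We also note that the single-site matrix $e^{cA_x}$ has entries $\binom njc^{\,n-j}$, for $j\le n$.

\subsection{Finite case}

For finite $V$ we can treat two different systems, without any normalization. If all $N_x$ are finite, the change of variables $\eta_x\mapsto N_x-\eta_x$, made at all sites, maps a system to a system and preserves factorized duality. We call it the \emph{particle--hole exchange}.

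\begin{theorem}\label{thm:finite}
Let $V$ be finite, let $\hat L$ and $L$ be systems, and let $D\not\equiv0$ be factorized. Then $D$ is a duality function if and only if, possibly after a particle--hole exchange in one or both systems, it is a multiple of one of the following functions. Here $a,b,c\in\R$ and $b\ne0$.
\begin{enumerate}
\item[(1)] The function $a^{|\xi|}c^{|\eta|}$.
\item[(2)] The function $\one\{\xi=\eta\}\,b^{|\eta|}/w(\eta)$, where $\hat\Omega=\Omega$ and $\hat L=L^*$ for a product weight $w$.
\item[(3)] The product of the single-site functions
\[
d_x(k,n)=\sum_{j=0}^{\min(k,n)}\binom kj\binom nj\frac{a^{k-j}\,b^{\,j}\,c^{\,n-j}}{w_x(j)},\qquad(a,c)\ne(0,0),
\]
where $\hat\Omega=\Omega$ and $\hat L=L^*$ for a standard weight $w$, where $\hat L$ is consistent if $a\ne0$, and where $L$ is consistent if $c\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
These are duality functions, by conservation of particles in case (1) and by the last statement of Theorem \ref{thm:gauss} in the other cases.

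Conversely, let $D$ be a duality function. Let $\xi_x$ be the index of the first non-zero row of $d_x$, and let $\eta_x$ be the index of the first non-zero entry in that row. Then $D(\xi,\eta)$ is the only non-zero entry of the block $D_{|\xi|\,|\eta|}$. By Lemma \ref{lem:sparse}, the sets $\hat\Omega_{|\xi|}$ and $\Omega_{|\eta|}$ have one element each.

Since $|V|\ge2$, a configuration that is neither empty nor completely full has a particle that can be moved to another site. So each of $\xi$ and $\eta$ is empty or completely full. After particle--hole exchanges we may assume that both are empty. Dividing by constants, we may assume that $d_x(0,0)=1$, so that Theorem \ref{thm:gauss} applies.

All harmonic functions are constant on the finite sets $\Omega_n$. The functions $D(\cdot,0)$ and $D(0,\cdot)$ are harmonic by \eqref{dual}. By Lemma \ref{lem:basic}(iii), alternative (1) of Theorem \ref{thm:gauss} therefore gives case (1).

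Consider alternative (2). For $j\geq 1$ and $X\in\g_j$, \eqref{Xone} and Lemma \ref{lem:basic}(ii) give $X_x(n)=cn$. If $j\ge2$, then $c=X_x(1)=0$. Lemma \ref{lem:log} now yields $s_x=e^{cA_x}$ and $[L,cA]=0$ for some $c$. In the same way $\hat s_x=e^{aA_x}$ and $[\hat L,aA]=0$ for some $a$. If $a=c=0$, we are in case (2).

Otherwise we may assume by symmetry that $c\ne0$. Then $\hat L=L^*$ commutes with $A^*$. So
\[
A^*\one(\xi)=\sum_xq_x(\xi_x),\qquad q_x(k)=\frac{(k+1)w_x(k+1)}{w_x(k)},
\]
is harmonic for $\hat L$. Here $q_x(N_x)=0$ if $N_x<\infty$. Lemma \ref{lem:basic}(ii) gives $q_x(k)=\alpha_x+\sigma k$, with $\alpha_x>0$ and $\sigma\in\R$.

Since $q_x(k)>0$ exactly when $k<N_x$, either $\sigma\ge0$ and all $N_x$ are infinite, or $\sigma<0$ and $N_x=\alpha_x/|\sigma|$ for all $x$. If $\sigma\ne0$, replace $w_x(n)$ by $|\sigma|^{-n}w_x(n)$ and $b$ by $b/|\sigma|$. This leaves \eqref{ldu} unchanged. The weight is now standard, and we are in case (3).
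\end{proof}

\begin{corollary}\label{cor:finite}
Let $V$ be finite. A system has a factorized self-duality function that is neither sparse nor of the form $f(\xi)g(\eta)$ if and only if it is consistent and reversible with respect to a standard weight.
\end{corollary}
\begin{proof}
For sufficiency, take $a=0$ and $b=c=1$ in case (3). Conversely, a function as in the statement falls under case (3). If no particle--hole exchange is needed, we are done.

Otherwise $\sigma=-1$. Let $F$ be the matrix of the exchange. The two generators in case (3) belong to $\{L,FLF\}$, and one of them, say $M$, is consistent. It suffices to show that $FMF=M$, since both generators then equal $L$.

The matrices $A$, $A^*$ and $[A,A^*]=\sum_x(2\eta_x-N_x)$ form an $\mathfrak{sl}_2$-triple. For its adjoint action on the finite-dimensional space of matrices, $M$ has weight zero and is annihilated by $A$. Hence $M$ also commutes with $A^*$, and so with $e^Ae^{-A^*}e^A$.

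On one site, this last matrix maps $f(n)$ to $(-1)^{N_x-n}f(N_x-n)$. For $N_x=1$ this is a $2\times2$ computation, and the general case is its $N_x$-th symmetric tensor power. Thus $e^Ae^{-A^*}e^A$ equals $F$ up to a sign depending only on $|\eta|$, and $M$ commutes with $F$.
\end{proof}

\subsection{Infinite case}\label{sec:infinite}

On an infinite set of sites harmonic functions need not be constant, so \eqref{Xone} no longer determines the spaces $\g_j$. We use commutators instead. The arguments of this subsection hold for every $V$, finite or not.

A diagonal matrix commutes with $L$ only if its entries are constant on each $\Omega_n$, by \IRR. Lemma \ref{lem:basic}(ii) then shows that
\begin{equation}\label{gzero}
Z\in\g_0\quad\Longrightarrow\quad Z_x(n)\text{ is affine in }n\text{, with a slope independent of }x .
\end{equation}

\begin{lemma}\label{lem:lie}
If $X\in\g_i$ and $Y\in\g_j$, then the family $Z_x=[X_x,Y_x]$ belongs to $\g_{i+j}$.
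\end{lemma}
\begin{proof}
The products $XY$ and $YX$ may involve divergent sums, so we argue locally. Let $X_B=\sum_{x\in B}X_x$, and put $T_B=[L_B,X_B]$ and $T_B'=[L_B,Y_B]$. Then $\sum_BT_B=[L,X]=0$ and $\sum_BT'_B=0$, where the sums are finite in each entry. The Jacobi identity gives
\[
[L,Z]=\sum_B[L_B,Z_B]=\sum_B\big([T_B,Y_B]-[T_B',X_B]\big).
\]
Fix $\eta\ne\zeta$ and a site $o$ at which they differ. The $(\eta,\zeta)$ entry of $[T_B,Y_y]$ vanishes unless $B$ contains both $o$ and $y$. By \LOC\ only finitely many pairs $(B,y)$ contribute. Hence
\[
\sum_B[T_B,Y_B](\eta,\zeta)=\sum_y\Big[\sum_BT_B,\,Y_y\Big](\eta,\zeta)=0 .
\]
The same holds for the terms with $T_B'$, so the off-diagonal entries of $[L,Z]$ vanish. The diagonal entries vanish too, because $Z$ either changes the number of particles or is diagonal.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $L$ be reversible with respect to a product weight $w$, and suppose that there is $R\in\g_1$ with $R_x(1)=1$ for all $x$. Put $m_x(n)=w_x(n)/w_x(n-1)$ and $\alpha_x=m_x(1)$. Then the following hold.
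\begin{enumerate}
\item[(i)] There is $\sigma\in\R$ such that
\[
m_x(n)R_x(n)^2=n(\alpha_x+\sigma(n-1))>0,\qquad n\in E_x\setminus\{0\} .
\]
Either $\sigma\ge0$ and all $N_x$ are infinite, or $\sigma<0$ and $N_x=\alpha_x/|\sigma|$ for all $x$.
\item[(ii)] Every $X\in\g_1$ has the form $X_x=c_xR_x$, where $c$ is harmonic. If $\sigma\ne0$, then $c$ is constant.
\item[(iii)] $\g_j=0$ for all $j\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $m_x(0)=0$, and $m_x(N_x+1)=0$ if $N_x<\infty$. Since $L=L^*$, taking adjoints maps $\g_j$ to $\g_{-j}$.

Let $X,Y\in\g_1$ and $P_x(n)=m_x(n)X_x(n)Y_x(n)$. The matrix $[X_x^*,Y_x]$ is diagonal, with entries $P_x(n+1)-P_x(n)$ for $n\in E_x$. By Lemma \ref{lem:lie} and \eqref{gzero}, these entries equal $P_x(1)+2\tau(X,Y)n$ for some constant $\tau(X,Y)$. Summing, we get
\begin{equation}\label{quad}
m_x(n)X_x(n)Y_x(n)=n\big(\alpha_xX_x(1)Y_x(1)+\tau(X,Y)(n-1)\big),\qquad n-1\in E_x .
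\end{equation}

\emph{Proof of (i).} Take $X=Y=R$ and $\sigma=\tau(R,R)$. The left side of \eqref{quad} is non-negative, so $N_x=\infty$ implies $\sigma\ge0$. If $N_x<\infty$, the case $n=N_x+1$ gives $\alpha_x+\sigma N_x=0$. This proves the dichotomy, and strict positivity follows.

\emph{Proof of (ii).} Let $c_x=X_x(1)$, which is harmonic by \eqref{Xone}. Write $\tau=\tau(X,R)$ and $\tau'=\tau(X,X)$. We claim that $\tau=\sigma c_x$ for all $x$.

If $N_x<\infty$, then \eqref{quad} at $n=N_x+1$ gives $\alpha_xc_x+\tau N_x=0$, which is the claim. If $N_x=\infty$, we compare \eqref{quad} for the pairs $(X,R)$, $(R,R)$ and $(X,X)$, and find
\[
(\alpha_xc_x+\tau t)^2=(\alpha_x+\sigma t)(\alpha_xc_x^2+\tau't),\qquad t\in\N .
\]
Thus $\tau'=2c_x\tau-\sigma c_x^2$ and $\tau^2=\sigma\tau'$, so that $(\tau-\sigma c_x)^2=0$.

The claim shows that $c$ is constant if $\sigma\ne0$. Together with \eqref{quad}, it gives $m_x(n)X_x(n)R_x(n)=c_xm_x(n)R_x(n)^2$. Hence $X_x=c_xR_x$.

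\emph{Proof of (iii).} Let $\rho_x(n)=m_x(n)R_x(n)$, which is non-zero for $n\in E_x\setminus\{0\}$. For $Y\in\g_j$ with $j\ge2$, the family $Z_x=[R_x^*,Y_x]$ lies in $\g_{j-1}$, and
\begin{equation}\label{lower}
Z_x(n)=\rho_x(n+1)Y_x(n+1)-\rho_x(n-j+1)Y_x(n),\qquad n\in E_x,\ n\ge j-1 .
\end{equation}
Since $Y_x(j-1)=0$, induction on $n$ shows that $Z=0$ implies $Y=0$. By induction on $j$, it is therefore enough to prove that $Z=0$ when $j=2$. In that case (ii) gives $Z_x=c_xR_x$, and \eqref{lower} at $n=1$ reads
\begin{equation}\label{cx}
c_x=m_x(2)R_x(2)Y_x(2).
\end{equation}

We first show that $c$ is constant. By (ii) we may assume that $\sigma=0$. Multiply \eqref{lower} by $\rho_x(n)$, use $\rho_x(n)R_x(n)=\alpha_xn$, and sum over $n$. This gives
\[
\rho_x(n)\rho_x(n-1)Y_x(n)=\tfrac12c_x\alpha_x\,n(n-1),\qquad n\ge2 .
\]
As $\rho_x(n)^2=\alpha_xn\,m_x(n)$, it follows that $m_x(n)m_x(n-1)Y_x(n)^2=c_x^2\,n(n-1)/4$. The diagonal matrix $[Y_x^*,Y_x]$ therefore has entries
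\[
\tfrac14c_x^2\big((n+2)(n+1)-n(n-1)\big)=c_x^2\,(n+\tfrac12).
\]
By Lemma \ref{lem:lie} and \eqref{gzero}, $c_x^2$ does not depend on $x$. The harmonic function $c$ thus takes at most two values, and it is constant by Lemma \ref{lem:basic}(i).

Next we show that the numbers $R_x(2)$ with $N_x\ge2$ all have the same sign. For $y\ne x$, the $(2\delta_x,\delta_y)$ entry of $RL=LR$ is
\[
R_x(2)L(\delta_x,\delta_y)=\sum_{z\ne y}L(2\delta_x,\delta_y+\delta_z)+L(2\delta_x,2\delta_y)R_y(2),
\]
where the last term is absent if $N_y=1$. All entries of $L$ in this formula are off-diagonal, hence non-negative. So $R_x(2)<0$ and $L(\delta_x,\delta_y)>0$ imply that $N_y\ge2$ and $R_y(2)<0$. By \IRR, if one of these numbers is negative, then all are.

By \eqref{cx}, the numbers $Y_x(2)$ are now all non-negative or all non-positive. The harmonic function $Y\one$ on $\Omega_2$ equals $Y_x(2)$ at $2\delta_x$, and it vanishes at $\delta_x+\delta_y$ for $x\ne y$. By Lemma \ref{lem:basic}(i) it vanishes identically. Hence $c=0$ by \eqref{cx}, and $Z=0$.
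\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be as in (a). Since $D$ is normalized and non-trivial, alternative (2) of Theorem \ref{thm:gauss} holds, with $\hat L=L$. So $L$ is reversible with respect to a product weight $w$, and it commutes with $S$ and $\hat S$.

By \eqref{ldu} and \eqref{norm}, we have $s_x(n,0)=d_x(0,n)=1$. By Lemma \ref{lem:log}, $R_x(n)=s_x(n,n-1)$ defines an element of $\g_1$, and $R_x(1)=1$. Proposition \ref{prop:rigid}(iii) and Lemma \ref{lem:log} give $s_x=e^{R_x}$. Therefore
\[
1=s_x(n,0)=\frac{R_x(1)\cdots R_x(n)}{n!},\qquad n\in E_x .
\]
Thus $R_x(n)=n$. This means that $R=A$, so $L$ is consistent.

Proposition \ref{prop:rigid}(i) now reads $n\,m_x(n)=\alpha_x+\sigma(n-1)$. After rescaling $w$ and $b$ as in the proof of Theorem \ref{thm:finite}, the weight is standard. This proves (b).

By Lemma \ref{lem:log} and Proposition \ref{prop:rigid}(ii)--(iii), we also have $\hat s_x=e^{a_xA_x}$ with $[L,A[a]]=0$. So \eqref{ldu} takes the form \eqref{alld}. Any other reversible product weight differs from $w$ by a factor $\lambda^{|\eta|}$, which can be absorbed in $b$.

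Conversely, assume (b), and let $[L,A[a]]=0$ and $b\ne0$. Then \eqref{three} holds with $\hat L=L$, $\hat S=e^{A[a]}$ and $S=e^A$. Hence \eqref{alld} is a self-duality function. It is normalized, and it is non-trivial because $d_x(1,n)=a_x+bn/\alpha_x$. Constant functions $a$ are allowed by consistency. The remaining statements about $a$ follow from Proposition \ref{prop:rigid}(ii) with $R=A$, and from Lemma \ref{lem:basic}(i).
\end{proof}

\begin{remark}[The normalization is needed when $V$ is infinite]
Corollary \ref{cor:finite} fails for infinite $V$. Let $V=\Z\cup\{*\}$, with independent simple symmetric random walkers on $\Z$. In addition, let a particle jump from $0$ to $*$ at rate $\eta_0$, and from $*$ to $0$ at rate $\eta_*^2$. The reversible weight has $w_x(n)=1/n!$ for $x\in\Z$ and $w_*(n)=1/(n!)^2$, so no rescaling of it is standard.

Put $c_x=x$ on $\Z$ and $c_*=0$. Then $[L,A[c]]=0$, by Remark \ref{rem:irw} and because $c_0=c_*=0$. Hence $d_x(k,n)=\one\{k\le n\}\binom nkc_x^{\,n-k}/w_x(k)$ defines a self-duality function. It is neither sparse nor of the form $f(\xi)g(\eta)$.
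\end{remark}

\begin{remark}[Irreducibility is needed]
It is not enough that each $L_n$ has a unique stationary distribution. Let $V=\{1,2\}$, and let the only transition be the jump of one particle from $1$ to $2$, at rate $\eta_1^2$. For $\phi(n)=n/(n+1)$ we have $L\phi(\eta_1)=-\phi(\eta_1)$. So $D(\xi,\eta)=1+\phi(\xi_1)\phi(\eta_1)$ is a non-trivial normalized factorized self-duality function, although $L$ is not reversible with respect to any product weight.
\end{remark}

\section{The jump rates of self-dual systems}\label{sec:rates}

We now solve condition (b) of Theorem \ref{thm:main} for two classes of dynamics.

\subsection{One-particle jumps}

The next result extends \cite[Theorem 2.1]{rs} to rates that may be asymmetric and inhomogeneous, and may depend on sites other than those of departure and arrival.

\begin{theorem}\label{thm:single}
Let $L$ be a system all of whose transitions have the form $\eta\to\eta-\delta_x+\delta_y$. Then $L$ has a non-trivial normalized factorized self-duality function if and only if it is one of the systems \eqref{basic}.
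\end{theorem}
\begin{proof}
The systems \eqref{basic} satisfy condition (b) of Theorem \ref{thm:main}. Conversely, assume (b). For $x\ne y$ and $\zeta\in\Omega$ with $\zeta_x<N_x$ and $\zeta_y<N_y$, define $p_{xy}(\zeta)$ by
\[
L(\zeta+\delta_x,\zeta+\delta_y)=p_{xy}(\zeta)\,(\zeta_x+1)(\alpha_y+\sigma\zeta_y).
\]
Since $w(\zeta+\delta_x)(\zeta_x+1)=w(\zeta)(\alpha_x+\sigma\zeta_x)$, reversibility says that $p_{xy}=p_{yx}$. We must show that $p_{xy}$ is constant. It suffices to show that $\nabla_zp_{xy}(\zeta)=p_{xy}(\zeta+\delta_z)-p_{xy}(\zeta)$ vanishes whenever both terms are defined.

The $(\zeta+2\delta_x,\zeta+\delta_y)$ entry of $[L,A]$ is
\[
(\zeta_x+2)(\zeta_x+1)(\alpha_y+\sigma\zeta_y)\,\nabla_xp_{xy}(\zeta).
\]
So $\nabla_xp_{xy}=0$, and by symmetry $\nabla_yp_{xy}=0$.

Now let $x,y,z$ be distinct sites, none of them full in $\zeta$. Only jumps from $x$ or $z$ to $y$ contribute to the $(\zeta+\delta_x+\delta_z,\zeta+\delta_y)$ entry of $[L,A]$. This entry is
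\[
(\zeta_x+1)(\zeta_z+1)(\alpha_y+\sigma\zeta_y)\big(\nabla_zp_{xy}(\zeta)+\nabla_xp_{zy}(\zeta)\big),
\]
so the last factor vanishes. Using this three times, together with the symmetry of $p$, we get
\[
\nabla_zp_{xy}=-\nabla_xp_{yz}=\nabla_yp_{zx}=-\nabla_zp_{xy}
\]
at $\zeta$. Hence $\nabla_zp_{xy}(\zeta)=0$.
\end{proof}

\subsection{Pair interactions and generating functions}

We now allow any number of particles to jump, and assume that $L=\sum_{\{x,y\}}L_{xy}$ is a sum of two-site generators. Fix a standard weight $w$.

\begin{lemma}\label{lem:edge}
$L$ is reversible and consistent if and only if every $L_{xy}$ is.
\end{lemma}
\begin{proof}
Sufficiency is clear. Suppose that $L$ is reversible and consistent. Each off-diagonal entry of $L$ comes from a single $L_{xy}$, so each $L_{xy}$ is reversible.

Let $T_{xy}=[L_{xy},A_x+A_y]$, so that $\sum_{\{x,y\}}T_{xy}=0$. The entries of $T_{xy}$ that change both $\eta_x$ and $\eta_y$ vanish, since no other term can cancel them. The remaining entries remove one particle from one of the two sites. Let $t_{xy}(\eta_x,\eta_y)$ be the entry that removes it from $x$, with $t_{xy}(0,\cdot)=0$.

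Since $\sum_yt_{xy}(\eta_x,\eta_y)=0$ for all $\eta$, the function $t_{xy}$ does not depend on $\eta_y$. Conservation of particles gives $T_{xy}\one=0$, that is, $t_{xy}(\eta_x)+t_{yx}(\eta_y)=0$. Taking $\eta_y=0$, we get $t_{xy}=0$.
\end{proof}

It remains to consider two sites $1$ and $2$, labelled so that $\alpha_1\le\alpha_2$. With a matrix $M$ on $E_1\times E_2$ we associate the formal power series
\[
\caG M(u,v)=\sum_{\eta,\zeta}w(\eta)M(\eta,\zeta)\,u_1^{\eta_1}u_2^{\eta_2}v_1^{\zeta_1}v_2^{\zeta_2}.
\]
Let $e_\sigma(z)=(1-\sigma z)^{-1/\sigma}$ for $\sigma=\pm1$, and let $e_0(z)=e^z$. Then $\sum_nw_x(n)z^n=e_\sigma(z)^{\alpha_x}$. For $t\in[0,1]$ define a matrix $K_t$ by
\begin{equation}\label{Kt}
\begin{gathered}
\caG K_t=e_\sigma(Q_t)^{\alpha_1}\,e_\sigma(u_2v_2)^{\alpha_2-\alpha_1},\\
Q_t=(1-t)(u_1v_1+u_2v_2)+t(u_1v_2+u_2v_1)-\sigma u_1u_2v_1v_2 .
\end{gathered}
\end{equation}
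The matrix $K_t$ conserves the number of particles, its entries are polynomials in $t$, and $K_0=I$. So $H_t=(K_t-I)/t$ also has polynomial entries, and it is defined at $t=0$.

\begin{lemma}\label{lem:K}
The matrix $K_t$ is reversible and consistent, and its rows sum to one. Moreover,
\begin{equation}\label{binom}
K_t\big((n,0),(n-k,k)\big)=\binom nkt^k(1-t)^{n-k}.
\end{equation}
The entries of $K_t$ are non-negative if $\sigma\le0$, and also if $\sigma=1$ and $\alpha_1\ge1$.
\end{lemma}
\begin{proof}
Reversibility is the symmetry of \eqref{Kt} in $u$ and $v$. Setting $v_1=v_2=1$ gives $e_\sigma(u_1)^{\alpha_1}e_\sigma(u_2)^{\alpha_2}$, so the rows sum to one. Setting $u_2=0$ gives \eqref{binom}.

For any $M$ we have
\[
\caG(MA)=(\partial_{v_1}+\partial_{v_2})\caG M,\qquad
\caG(AM)=\sum_{x=1,2}(\alpha_xu_x+\sigma u_x^2\partial_{u_x})\caG M .
\]
Let $\mathcal D=\partial_{v_1}+\partial_{v_2}-\sigma u_1^2\partial_{u_1}-\sigma u_2^2\partial_{u_2}$. Consistency of $K_t$ then means that $\mathcal D\log\caG K_t=\alpha_1u_1+\alpha_2u_2$. This follows from $(\log e_\sigma)'(z)=1/(1-\sigma z)$ and the identities
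\[
\mathcal DQ_t=(u_1+u_2)(1-\sigma Q_t),\qquad\mathcal D(u_2v_2)=u_2(1-\sigma u_2v_2).
\]

For $\sigma\le0$, non-negativity can be read off from \eqref{Kt}. Let $\sigma=1$ and $\alpha_1\ge1$. It suffices to show that $(1-Q_t)^{-\alpha_1}$ has non-negative coefficients. Let $O$ be a $2\times2$ rotation matrix with $O_{12}^2=t$, and let
\[
C=\operatorname{diag}(u_1,u_2)\,O\,\operatorname{diag}(v_1,v_2)\,O^{-1}.
\]
Then $1-Q_t=\det(I-C)$. The Cauchy identity and the hook-content formula \cite[Sections I.3--I.4]{mac} give
\[
\det(I-C)^{-\alpha_1}=\sum_{\lambda_1\ge\lambda_2\ge0}\frac{(\alpha_1)_{\lambda_1}(\alpha_1-1)_{\lambda_2}}{h_\lambda}\operatorname{tr}\pi_\lambda(C).
\]
Here $(\cdot)_n$ is the rising factorial, $h_\lambda>0$ is the product of the hook lengths, and $\pi_\lambda$ is the polynomial representation of $GL_2$ with highest weight $\lambda$. The identity extends from integer to real $\alpha_1$ because the coefficients of both sides are polynomials in $\alpha_1$.

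For $\alpha_1\ge1$ the prefactors are non-negative. Choose an inner product invariant under $U(2)$, and an orthonormal basis of weight vectors with weights $\mu_i\in\N^2$. In this basis
\[
\operatorname{tr}\pi_\lambda(C)=\sum_{i,j}|\pi_\lambda(O)_{ij}|^2\,u^{\mu_i}v^{\mu_j},
\]
which has non-negative coefficients.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $M$ be a reversible consistent matrix on $E_1\times E_2$ that conserves the number of particles. If its rows at $(n,0)$ vanish for all $n\in E_1$, then $M=0$.
\end{lemma}
\begin{proof}
We have $[M,A^*]=0$ and $M_0=0$. Suppose that $M_{n-1}=0$. Then every column $f$ of $M_n$ satisfies $A^*f=0$. In particular,
\[
(\alpha_1+\sigma k)f(k+1,l)+(\alpha_2+\sigma l)f(k,l+1)=0\qquad\text{for }(k,l+1)\in\Omega_n .
\]
The second coefficient is positive, and the first term is absent if $k=N_1$.

The function $f$ vanishes at the element of $\Omega_n$ with the largest first coordinate. This holds by assumption if $n\le N_1$, and by the equation with $k=N_1$ otherwise. Downward induction on $k$ gives $f=0$, so $M_n=0$.
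\end{proof}

For $\sigma=-1$ and $0\le m\le N_1$, we also define $J_m$ by
\[
\caG J_m=\big[(1+u_1v_1)(1+u_2v_2)\big]^{N_1-m}\big[(1+u_1v_2)(1+u_2v_1)\big]^m(1+u_2v_2)^{N_2-N_1}.
\]
This is a stochastic matrix. If site $x$ is viewed as $N_x$ slots, then $J_m$ chooses $m$ slots uniformly at each site and exchanges their contents.

\begin{theorem}\label{thm:pair}
Let $M$ be a conservative Markov generator on $E_1\times E_2$, not necessarily irreducible.
\begin{enumerate}
\item[(1)] If $\sigma=-1$, then $M$ is reversible and consistent if and only if
\[
M=\sum_{m=1}^{N_1}\nu_m(J_m-I)\qquad\text{with }\nu_m\ge0 .
\]
\item[(2)] If $\sigma\in\{0,1\}$, then $M$ is reversible and consistent if and only if
\begin{equation}\label{levy}
M=\int_{[0,1]}H_t\,\Lambda(dt)
\end{equation}
for a finite non-negative measure $\Lambda$, which is then unique. If $\sigma=0$ or $\alpha_1\ge1$, then every such $\Lambda$ gives a Markov generator.
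\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{Kt}, we have $K_t=\sum_m\binom{N_1}mt^m(1-t)^{N_1-m}J_m$. The polynomials in this sum are linearly independent, so each $J_m$ is reversible and consistent by Lemma \ref{lem:K}.

Conversely, let $M$ be reversible and consistent, and put $\nu_m=M((N_1,0),(N_1-m,m))$. The matrix $J_m$ sends $(N_1,0)$ to $(N_1-m,m)$ with probability one. Hence the row of $M'=M-\sum_m\nu_m(J_m-I)$ at $(N_1,0)$ vanishes. Consistency gives $nM'((n-1,0),\cdot)=(M'A)((n,0),\cdot)$, so the rows at all $(n,0)$ vanish. By Lemma \ref{lem:unique}, $M'=0$.

(2) By Lemma \ref{lem:K}, every matrix \eqref{levy} is reversible and consistent and has zero row sums. Its off-diagonal entries are non-negative if $\sigma=0$ or $\alpha_1\ge1$; for $H_0$ this follows by continuity.

Conversely, let $M$ be reversible and consistent. For $1\le k\le n$ write $M((n,0),(n-k,k))=\binom nk\mu_{n,k}$, so that $\mu_{n,k}\ge0$. The $((n+1,0),(n-k,k))$ entry of $AM=MA$ gives
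\[
\mu_{n,k}=\mu_{n+1,k}+\mu_{n+1,k+1}.
\]
So the sequence $(\mu_{k,k})_{k\ge1}$ is completely monotone, and the $\mu_{n,k}$ are its iterated differences. By Hausdorff's moment theorem there is a unique finite measure $\Lambda$ on $[0,1]$ with
\[
\mu_{n,k}=\int t^{k-1}(1-t)^{n-k}\Lambda(dt),\qquad1\le k\le n .
\]
By \eqref{binom}, and because the row sums are zero, the two sides of \eqref{levy} have the same rows at all $(n,0)$. They are equal by Lemma \ref{lem:unique}.
\end{proof}

Together with Theorem \ref{thm:main} and Lemma \ref{lem:edge}, this describes the pair interactions with a non-trivial normalized factorized self-duality. The point mass $\Lambda=\delta_0$ gives $\IRW$ or $\SIP$. For $\sigma=1$ and $\alpha_1=\alpha_2=\alpha$, the measure $(1-t)^{\alpha-1}dt$ gives the harmonic process of \cite{fgk}. For $\alpha=1$, the measure $t\,dt$ gives the uniform redistribution dual to the model of \cite{kmp}.

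The moment argument is the one used by Pitman \cite{pitman} for coalescents. Theorem \ref{thm:pair} is related to the classification of Markov operators with prescribed polynomial eigenfunctions. For $\sigma=0$ it is a generator version of Eagleson's theorem on Krawtchouk polynomials \cite{eagleson}. For $\sigma=1$ it is a discrete counterpart of Gasper's theorem on Jacobi polynomials \cite{gasper}; see also \cite{gs}.

\begin{remark}
For $\sigma=1$ and $\alpha_1<1$, we have no simpler description of the admissible measures $\Lambda$ than non-negativity of the off-diagonal entries of \eqref{levy}. Some restriction is needed when $\alpha_2<1$. To see this, put $s=1-t+tz$ and $s'=t+(1-t)z$. The coefficient of $u_1^nu_2$ in \eqref{Kt}, at $v=(1,z)$, gives
\[
\sum_kK_t\big((n,1),(n+1-k,k)\big)z^k=\frac{s^{n-1}}{\alpha_2}\Big(\alpha_1ss'+(\alpha_2-\alpha_1)sz+nt(1-t)(1-z)^2\Big).
\]
For $t=2/n$, the coefficient of $z^2$ tends to $2e^{-2}(1-1/\alpha_2)$ as $n\to\infty$, and this limit is negative. So when $\alpha_1=\alpha_2$, the threshold $\alpha_1\ge1$ in Theorem \ref{thm:pair} is sharp.
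\end{remark}

\end{document}
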